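\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\ol{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Cosmic strings without symmetry in Friedmann and Kasner backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the late-time motion of closed and of periodic Nambu strings
of arbitrary shape and amplitude in spatially flat homogeneous universes.
If the background varies slowly, which includes $a=t^n$ with $0<n<1$ and
every non-flat Kasner metric, the rest mass of the oscillations tends to a
limit. The limit is positive unless the string is straight. The final state
is described by two closed curves, and every admissible pair of smooth curves
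occurs. In an expanding Friedmann model with monotone $\dot a$, the mass
converges for all strings if and only if $\dot a\to0$. The exponents $1/3$
and $1/2$ which govern the stopping of a straight string turn out to govern
all periodic strings. In a Kasner background, the straight string along the
contracting axis is unstable.

\medskip
\noindent
Wir bestimmen das Langzeitverhalten geschlossener und periodischer
Nambu-Strings beliebiger Form in r\"aumlich flachen homogenen Weltmodellen.
\"Andert sich der Hintergrund langsam, so konvergiert die Ruhmasse der
Schwingungen, und der Endzustand wird durch zwei geschlossene Kurven
beschrieben. Jedes zul\"assige Paar glatter Kurven tritt auf. Im
expandierenden Friedmann-Modell mit monotonem $\dot a$ konvergiert die Masse
genau dann f\"ur alle Strings, wenn $\dot a\to0$ gilt. Im Kasner-Hintergrund
ist der gerade String l\"angs der kontrahierenden Achse instabil.
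\end{abstract}

\section{Introduction}

A cosmic string which is thin and too light to bend space-time sweeps out a
timelike extremal surface. We ask what becomes of it after the universe has
expanded for a long time. Four lines of work bear on this question.

1. A symmetry reduces the motion to a geodesic problem. In this way SCHMIDT
and SEMMELMANN (1989), hereafter SS, found that for $a=t^n$ a moving straight
string stops in comoving coordinates if $n>1/3$, and stays at a bounded
distance from a suitable galaxy if $n\ge1/2$. They left the equation of the
circular string unsolved, and concluded from their examples that anisotropy
and oscillations of the background have little effect. The method was
developed further by ISHIHARA and KOZAKI (2005), MORISAWA et al.\ (2017) and,
for null symmetries, KOZAKI et al.\ (2023).

2. Linearization and averaging predict that small waves inside the horizon
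keep their physical amplitude and that small loops keep their mass, see
VILENKIN (1981), TUROK and BHATTACHARJEE (1984), MARTINS and SHELLARD (1996)
and, for anisotropic models, AVELINO and MARTINS (2003) and KUNZE (2011).
In the same spirit, string gas cosmology uses the flat-space energy formula
with time-dependent radii, cf.\ TSEYTLIN and VAFA (1992). These arguments do
not control the accumulated error.

3. Non-circular loops of a size comparable to the horizon have been followed
numerically over finite times, recently by LAU and CONLON (2025).

4. Global existence of closed strings in globally hyperbolic space-times was
proved by M\"ULLER (2007). For classes of solutions which remain free of
singularities see HE and KONG (2010), WANG and WEI (2021) and the references
there. These theorems do not identify the final state of a general string in
an expanding universe.

\bigskip

Here we assume neither symmetry nor smallness. The string is either closed or
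periodic in space. We prove that the rest mass $M$ of its oscillations
converges, with an explicit error bound independent of the shape (Theorem 1).
We find its asymptotic shape (Theorem 2) and show that all admissible shapes
occur (Theorem 3). For Friedmann models we give a necessary and sufficient
condition for the convergence of $M$ (Theorem 4). The straight strings of SS
are the case $M=0$. The first three theorems include the predictions of
point 2, and apply also to strings which start far outside the horizon or are
driven to the velocity of light. We know of no earlier proof of these results.

The left- and right-moving unit vectors used below are standard, cf.\ BENNETT
and BOUCHET (1990) and COPELAND and KIBBLE (2009). Correcting a slow variable
by an oscillating term is the classical method of averaging, cf.\ ARNOLD
(1989). What we add are estimates which involve no derivatives of these
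vectors and remain useful at unbounded Lorentz factors.

\bigskip

The basic identities are collected in sct.\ 2, and the general theorems are
proved in sct.\ 3. They are applied to Friedmann models in sct.\ 4 and to the
Kasner metric in sct.\ 5.

\section{The main formulae}

The background is
\be\label{metric}
ds^2=dt^2-\sum_{i=1}^3a_i^2(t)\,(dx^i)^2,\qquad t\ge t_0,
\ee
with smooth positive $a_i$. A dot denotes $\pa/\pa t$. We put
$S={\rm diag}(a_i)$, $H=\dot SS^{-1}$ and, with the operator norm,
$$
h=\|H\|,\quad \kappa=h^2+\|\dot H\|,\quad
\rho(t)=\exp\int_{t_0}^th\,d\tau,\quad
\delta(t)=\int_t^\infty\rho\kappa\,d\tau .
$$
The background is called {\it slow} if $\delta(t_0)<\infty$. An example is
$a_i=t^{p_i}$ with $\max|p_i|<1$, where $\delta=O(t^{\max|p_i|-1})$.

In a slow background, every function $\Phi>0$ with $|\dot\Phi|\le h\Phi$
satisfies
\be\label{slow}
\Phi h\le\int_t^\infty\Phi\kappa\,d\tau\le\frac{\Phi\,\delta}{\rho}
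\le\Phi(t_0)\,\delta .
\ee
The last two inequalities hold because $\Phi/\rho$ does not increase. For the
first, note that $|(\Phi h)\dot{}\,|\le\Phi\kappa$ almost everywhere, so
$\Phi h$ has a limit. If the limit were positive, $\Phi$ would grow at most
linearly and $\Phi h^2=(\Phi h)^2/\Phi$ would not be integrable. So the limit
is zero.

\subsection{The equation of motion}

The string is given by $x(t,\s)$ with $x(t,\s+1)=x(t,\s)+w$. It is closed if
$w=0$. Otherwise it is infinite and periodic, or equivalently wound round a
torus. A dash denotes $\pa/\pa\s$, and $\int$ without limits or differential
is the integral over one period of $\s$. The tension is 1.

Let $V=S\dot x$ and $q=Sx'$. In the gauge $V\cdot q=0$ the Nambu action gives
$$
(\ep SV)\dot{}=(Sq/\ep)',\qquad \ep=|q|/\sqrt{1-V^2},
$$
and $\dot q=Hq+V'$ holds identically. For the unit vectors
$u_\pm=q/\ep\pm V$ this reads
\be\label{cons}
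(\ep u_\pm)\dot{}=\pm u_\pm'+\ep Hu_\mp,\qquad
\dot\ep=\theta\ep,\qquad \theta=u_+\cdot Hu_- .
\ee
The equation for $\ep$ follows from the first one by multiplying with
$u_\pm$. With $D_\pm=\pa_t\mp\ep^{-1}\pa_\s$ we get
\be\label{char}
D_\pm u_\pm=Hu_\mp-\theta u_\pm .
\ee

By a {\it string} we mean a smooth $\s$-periodic solution of (\ref{cons}) with
$\ep>0$ and $|u_\pm|=1$. One recovers $x$ from $S\dot x=(u_+-u_-)/2$ and
$Sx'=\ep(u_++u_-)/2$. The world sheet is an immersed timelike extremal
surface except at the cusps $u_+=-u_-$. The equations are regular there and
give the usual continuation through a cusp.

Smooth data at any one time determine a string for all $t\ge t_0$. Indeed,
(\ref{char}) and $\dot\ep=\theta\ep$ form a diagonal hyperbolic system. Its
local smooth solution continues as long as it stays in a compact part of the
state space and its first derivatives stay bounded (MAJDA 1984, ch.\ 2). The
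condition $|u_\pm|=1$ is preserved, so $|\theta|\le h$, and $\log\ep$ is
bounded on finite time intervals. For $\pa=\ep^{-1}\pa_\s$ we have
$[D_\pm,\pa]=-\theta\pa$. Hence $\pa u_+$ and $\pa u_-$ obey a linear
transport system with bounded coefficients, and are bounded by Gronwall's
inequality. Finally $\pa_t(\log\ep)'=\theta'$ bounds $\ep'$.

\subsection{The mass}

The energy is $E=\int\ep$, and the momentum $P=\int\ep SV$ is conserved. We
write $\ol\varphi=E^{-1}\int\ep\varphi$ for mean values and
$\tilde u_\pm=u_\pm-\ol u_\pm$. Then
$$
U_\pm:=E\,\ol u_\pm=Sw\pm S^{-1}P,\qquad \dot U_\pm=HU_\mp,\qquad
\dot E=\ol\theta E .
$$
In particular $|\dot E|\le hE$. We define the {\it mass} $M\ge0$ by
\be\label{mass}
E^2=|Sw|^2+|S^{-1}P|^2+M^2 .
\ee
This is possible because
\be\label{N}
N_\pm:=E^2-|U_\pm|^2=M^2\mp2P\cdot w=E\int\ep|\tilde u_\pm|^2\ge0 .
\ee
Note that $\sqrt{N_+N_-}\le M^2$ and $\sqrt{N_+}+\sqrt{N_-}\le2M$. The mean of
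$V$ is $S^{-1}P/E$. The mean of $q/\ep$ is $Sw/E$, and $|q/\ep|^2=1-V^2$.
Therefore
\be\label{vel}
|S^{-1}P|^2\le E^2\,\ol{V^2}\le|S^{-1}P|^2+M^2 .
\ee

Differentiating $M^2=E^2-(|U_+|^2+|U_-|^2)/2$ gives
\be\label{Mdot}
(M^2)\dot{}=2EJ,\qquad J=\int\ep\,\tilde u_+\cdot H\tilde u_- .
\ee
By (\ref{N}), $|EJ|\le hM^2$. So $M$ vanishes either always or never. It
vanishes exactly if both $u_\pm$ are independent of $\s$. These are the
straight strings, or for $w=0$ a point moving on a null geodesic. From now on
$M>0$ unless stated otherwise.

\subsection{The corrected mass}

The bound $|EJ|\le hM^2$ is not integrable in time in the cases of interest.
We show that $2EJ$ is a time derivative up to a smaller error.

Since $\ep\tilde u_\pm$ has integral zero, there are periodic functions
$f_\pm$ with $f_\pm'=\ep\tilde u_\pm$ and $\ol f_\pm=0$. The Cauchy--Schwarz
inequality gives
\be\label{f}
\sup|f_\pm|\le\int|f_\pm'|\le\sqrt{N_\pm}\le\sqrt2\,M .
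\ee
We have $\pa_t\ol u_\pm=H\ol u_\mp-\ol\theta\,\ol u_\pm$. Together with
(\ref{cons}) and $\ol f_\pm=0$ this yields
\be\label{fdot}
\dot f_\pm=\pm\tilde u_\pm+r_\pm,\qquad
r_\pm'=Hf_\mp'-\ep(\theta-\ol\theta)\,\ol u_\pm,\qquad
\ol r_\pm=-\ol{\theta f_\pm}.
\ee
Now $\theta-\ol u_+\cdot H\ol u_-=\tilde u_+\cdot Hu_-+\ol u_+\cdot H\tilde u_-$,
so that
\be\label{theta}
\int\ep|\theta-\ol\theta|\le2\int\ep|\theta-\ol u_+\cdot H\ol u_-|\le4hM .
\ee
Consequently $\sup|r_\pm|\le|\ol r_\pm|+\int|r_\pm'|\le7hM$.

Let $Q=\int f_+\cdot Hf_-'$. Then $|Q|\le hM^2$, and one integration by parts
gives
$$
\dot Q=2J+\int\left(f_+\cdot\dot Hf_-'+r_+\cdot Hf_-'-f_+'\cdot Hr_-\right).
$$
The last integral is bounded by $(\|\dot H\|+14h^2)M^2$. In the derivative of
$I=M^2-EQ$ the terms $2EJ$ cancel, and we obtain
\be\label{I}
|I-M^2|\le Eh\,M^2,\qquad|\dot I|\le15\,E\kappa\,M^2 .
\ee
These inequalities hold for every string in every background (\ref{metric}).

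\section{The string at late times}

Throughout this section the background is slow.

\subsection{The limit of the mass}

On an interval $[t,T]$ on which $Eh\le1/2$, (\ref{I}) gives $I\ge M^2/2$,
$|\log(I/M^2)|\le2Eh$ and $|\dot I|\le30E\kappa I$. Hence
\be\label{log}
\left|\log\frac{M^2(t)}{M^2(T)}\right|
\le30\int_t^TE\kappa\,d\tau+2(Eh)(t)+2(Eh)(T).
\ee
By (\ref{slow}) with $\Phi=E$, the condition $Eh\le1/2$ holds at all late
times, however large the initial data are, and the right-hand side tends to
zero as $t\to\infty$. Letting $T\to\infty$ we have proved

\begin{theorem}
The mass of every string with $M(t_0)>0$ tends to a finite limit $M_\infty>0$.
Put $\Delta(t)=\int_t^\infty E\kappa\,d\tau\le E(t_0)\,\delta(t)$. As soon as
$\Delta(t)\le1/2$,
$$
\left|\log\frac{M(t)}{M_\infty}\right|\le16\,\Delta(t).
$$
\end{theorem}

\subsection{The limit of the shape}

From $w$, $P$ and $M_\infty$ we form
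$$
m_\pm^2=M_\infty^2\mp2P\cdot w=\lim N_\pm,\qquad
E_*^2=|Sw|^2+|S^{-1}P|^2+M_\infty^2=|U_\pm|^2+m_\pm^2 .
$$
Then $E_*\dot E_*=U_+\cdot HU_-$, so (\ref{slow}) applies to $\Phi=E_*$.

Four-vectors are referred to the comoving orthonormal frame. Let $K(b)$ be the
boost generator, $K(b)(z^0,z)=(b\cdot z,\,z^0b)$. If $m_\pm>0$, we define
Lorentz matrices by
\be\label{Lam}
\dot\Lambda_\pm=K(HU_\mp/E_*)\,\Lambda_\pm ,
\ee
where $\Lambda_\pm(t_0)$ is the pure boost which takes $(m_\pm,0)$ to
$(E_*,U_\pm)$. The vector $(E_*,U_\pm)$ solves the same linear equation.
Hence $\Lambda_\pm(m_\pm,0)=(E_*,U_\pm)$ at all times. So $\Lambda_\pm$ is a
rotation $\Omega_\pm(t)$ followed by the pure boost with velocity $U_\pm/E_*$
and Lorentz factor $\gamma_\pm=E_*/m_\pm$. Let $L_\pm(t)$ be the corresponding
Lorentz contraction: it divides the component along $U_\pm$ by $\gamma_\pm$.
All these matrices depend only on the background and on $w,P,M_\infty$.

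A {\it label} is a function $\xi_\pm(t,\s)$ with $D_\pm\xi_\pm=0$ and
$\xi_\pm'>0$ which increases by a constant over one period. The null vectors
$A_\pm=(\ep/\xi_\pm')(1,u_\pm)$ are regarded as functions of $(t,\xi_\pm)$.
One finds $D_\pm A^0_\pm=\theta A^0_\pm$, and with (\ref{char})
\be\label{A}
D_\pm A_\pm=K(Hu_\mp)A_\pm,\qquad\oint A_\pm\,d\xi_\pm=(E,U_\pm).
\ee
Let $R_\pm(t,\tau)$ be the propagator of this equation from time $\tau$ to
time $t$ at a fixed value of $\xi_\pm$.

\begin{lemma}
Fix $w,P,M_\infty$, a constant $C_1$ and a sign with $m_\pm>0$. If $t_1$ is
large enough, and a string with these $w,P$ satisfies
\be\label{hyp}
M\le2M_\infty,\qquad|M^2-M_\infty^2|\le C_1E_*\delta/\rho
\ee
on $[t_1,T]$, then
\be\label{prop}
\Lambda_\pm(t)^{-1}R_\pm(t,\tau)\Lambda_\pm(\tau)=1+O(\delta(t)),
\qquad t_1\le t\le\tau\le T .
\ee
The threshold for $t_1$ and the implied constant are independent of the
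string, of $\xi_\pm$ and of $T$.
\end{lemma}

\noindent{\it Proof.} We take the upper sign and put $b=Hf_-/2$. (For the
lower sign take $b=-Hf_+/2$.) By (\ref{f}) and (\ref{slow}),
$|b|\le hM\le1$ for large $t_1$. By (\ref{fdot}), $D_+f_-=-2\tilde u_-+r_-$,
so
$$
D_+b+Hu_-=H\ol u_-+O(M\kappa).
$$
With $G=\exp K(b)$ we have $D_+(GA_+)=Y\,GA_+$, where
$$
Y=\int_0^1e^{\lambda K(b)}K(D_+b)\,e^{-\lambda K(b)}\,d\lambda+G\,K(Hu_-)\,G^{-1}
=K(H\ol u_-)+O(M\kappa).
$$
Here we used $|b|\,(|D_+b|+h)=O(M\kappa)$.

It is essential that $Y$ lies in the Lie algebra of the Lorentz group. For a
unit vector $e$, the commutator with $K(e)$ is a symmetric operator on this
algebra with eigenvalues $0,\pm1$. So conjugation with $\Lambda_+$ increases
the norm of an element by a factor $O(\gamma_+)$ only. Further,
$$
|\ol u_--U_-/E_*|\le|E-E_*|/E_*\le|M^2-M_\infty^2|/E_*^2 .
$$
The vector $\Lambda_+^{-1}GA_+$ is transported by the generator
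$\Lambda_+^{-1}\big(Y-K(HU_-/E_*)\big)\Lambda_+$, whose norm is therefore
$$
O\left(E_*\kappa+h\,|M^2-M_\infty^2|/E_*\right)
=O(\rho\kappa+h\delta/\rho).
$$
Since $\delta$ does not increase and $\int_{t_0}^\infty(h/\rho)\,dt\le1$, the
integral of this norm over $[t,\tau]$ is $O(\delta(t))$. Finally
$\Lambda_+^{-1}G\Lambda_+=1+O(\gamma_+hM)=1+O(\delta)$ by (\ref{slow}). This
proves (\ref{prop}).

\begin{theorem}
Let $M(t_0)>0$. For each sign with $m_\pm>0$ there are a closed $C^1$ curve
$\Gamma_\pm$ of length $m_\pm$, with unit tangent $g_\pm=d\Gamma_\pm/d\xi$, and
a $C^1$ label $\xi_\pm$ such that, uniformly along the string,
\be\label{scat}
\Lambda_\pm^{-1}A_\pm=\big(1,g_\pm(\xi_\pm)\big)+O(\delta(t)).
\ee
With $s=E^{-1}\int_0^\s\ep\,d\s$ and a function $z(t)$ of time only,
\be\label{shape}
Sx=z(t)+s\,Sw+\frac12\sum_\pm L_\pm(t)\,\Omega_\pm(t)\,\Gamma_\pm(\xi_\pm)+o(1).
\ee
A term with $m_\pm=0$ is to be omitted.
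\end{theorem}

\noindent{\it Proof.} Theorem 1 and (\ref{slow}) give (\ref{hyp}) for all
large $t$. Start with any smooth label. By (\ref{prop}),
$\Lambda_\pm^{-1}A_\pm$ converges uniformly, at the rate $\delta$, to a
continuous future null vector which vanishes nowhere. We change the label so
that its time component becomes 1, and call its spatial part $g_\pm$.
By (\ref{A}),
$$
\oint\Lambda_\pm^{-1}A_\pm\,d\xi_\pm
=(m_\pm,0)+O(\gamma_\pm|E-E_*|)\ \longrightarrow\ (m_\pm,0),
$$
because $E_*|E-E_*|\le|M^2-M_\infty^2|$. So the new label has period $m_\pm$,
and $g_\pm$ is the tangent of a closed curve. This is (\ref{scat}).

Next, $\pa f_\pm/\pa\xi_\pm$ is the spatial part of $A_\pm$ minus
$A_\pm^0\ol u_\pm$. Replacing $\ol u_\pm$ by $U_\pm/E_*$ costs
$O(\gamma_\pm|M^2-M_\infty^2|/E_*^2)=O(\delta)$. For any four-vector $(y^0,y)$,
the spatial part of $\Lambda_\pm(y^0,y)$ minus $U_\pm/E_*$ times its time part
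equals $L_\pm\Omega_\pm y$, and $\|L_\pm\|\le1$. Hence
$$
\pa f_\pm/\pa\xi_\pm=L_\pm\Omega_\pm g_\pm+O(\delta).
$$
If $m_\pm=0$, then $f_\pm\to0$ by (\ref{f}). Integrating
$Sx'=s'Sw+(f_+'+f_-')/2$ gives (\ref{shape}).

\bigskip

Interpretation: the string becomes a straight line carrying two waves of fixed
form. Each wave is a closed curve in its own rest frame, and is seen rotated
and Lorentz contracted. We shall need the following special case twice.

\begin{corollary}
Suppose also that $U_\pm\to0$ and that $h|U_\pm|$ is integrable, for both
signs. Then $E\to M_\infty=m_\pm$. After fixed rotations of $\Gamma_\pm$, one
period of the string satisfies
\be\label{KT}
Sx=z(t)+\tfrac12\big(\Gamma_+(\xi_+)+\Gamma_-(\xi_-)\big)+o(1),\qquad
u_\pm=g_\pm(\xi_\pm)+o(1),
\ee
with $\dot\xi_\pm\to\pm1$ and $\xi_\pm'/\ep\to1$. The time average of
$\ol{V^2}$ tends to $1/2$.
\end{corollary}

\noindent{\it Proof.} The constant $4P\cdot w=|U_+|^2-|U_-|^2$ must vanish.
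By (\ref{Lam}), $\Lambda_\pm$ converges. The limit fixes $(1,0)$, so it is a
rotation. Thus $A^0_\pm\to1$, and (\ref{KT}) follows from Theorem 2 together
with $\dot\xi_\pm=\pm1/A^0_\pm$ and $\xi'_\pm=\ep/A^0_\pm$. Moreover
$\ol{V^2}=\varphi\big(\xi_+(t,0)-\xi_-(t,0)\big)+o(1)$, where
$$
\varphi(\alpha)=\frac1{4M_\infty}\oint|g_+(\xi+\alpha)-g_-(\xi)|^2d\xi .
$$
This periodic function has mean $1/2$ because $\oint g_\pm\,d\xi=0$, and the
time derivative of its argument tends to 2.

\bigskip

Eq.\ (\ref{KT}) is the general loop of Minkowski space (KIBBLE and TUROK
1982), with slowly drifting phases.

\subsection{The converse}

The relation $m_-^2-m_+^2=4P\cdot w$ restricts the lengths of the two curves.
There is no other restriction on their shapes.

\begin{theorem}
Let $w$, $P$ and $M_\infty>0$ with $M_\infty^2>2|P\cdot w|$ be given, together
with smooth closed curves $\Gamma_\pm$ of lengths $m_\pm$, parametrized by arc
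length. Then there is a $C^1$ solution $x$ with these $w$ and $P$ for which
$M\to M_\infty$ and (\ref{scat}), (\ref{shape}) hold with the given curves.
It is a locally uniform $C^1$ limit of smooth strings, and solves (\ref{cons})
in the sense of distributions.
\end{theorem}

\noindent{\it Proof.} For large $T$ we prescribe $A_\pm=\Lambda_\pm(1,g_\pm)$ at
$t=T$. Then $\oint A_\pm\,d\xi_\pm=(E_*,U_\pm)$. So $\ep=E_*(T)$ and
$E_*\,d\s=A^0_\pm\,d\xi_\pm$ define smooth periodic data with the given $w,P$
and with $M(T)=M_\infty$. We solve for all $t\ge t_0$.

As long as $M\le2M_\infty$ on $[t,T]$, we have $E\le2E_*$ there. For large $t$,
(\ref{slow}) and (\ref{log}) then give
$|\log(M^2/M_\infty^2)|\le68E_*\delta/\rho$, which tends to zero. By
continuity, (\ref{hyp}) holds on $[t_1,T]$ with $t_1$ and $C_1$ independent of
$T$. Lemma 1 now gives (\ref{scat}) on $[t_1,T]$ uniformly in $T$. Since
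$|D_\pm A^0_\pm|\le hA_\pm^0$, the functions $\log A^0_\pm$ are bounded on
every compact time interval, uniformly in $T$.

We next prove equicontinuity, for the upper sign. Fix $t_2\in[t_1,T]$.
Differentiating (\ref{A}) with respect to $\xi=\xi_+$ gives
$$
\pa_\xi R_+(t,t_2)=\int_{t_2}^tR_+(t,\tau)\,K(H\pa_\xi u_-)\,R_+(\tau,t_2)\,d\tau ,
\qquad\pa_\xi=\tfrac12A^0_+(D_--D_+).
$$
Here $D_-u_-$ is bounded by (\ref{char}). The operator $D_+$ is the derivative
along the path of integration, so the term $D_+u_-$ can be integrated by
parts. All other factors have bounded $\tau$-derivatives. Thus for $t\le t_2$
the matrix $R_+(t,t_2)$ is Lipschitz in $\xi$, with a constant which depends on
$t_2$ but not on $T$. Now
$$
A_+(t,\xi)=R_+(t,t_2)\Lambda_+(t_2)\big[(1,g_+(\xi))+O(\delta(t_2))\big].
$$
By (\ref{prop}), the matrix $R_+(t,t_2)\Lambda_+(t_2)$ is bounded uniformly in
$t_2$ and $T$ when $t$ ranges over a fixed compact interval. As $t_2$ may be
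taken arbitrarily large, $A_+$ is equicontinuous in $\xi$ along any sequence
$T\to\infty$. It is uniformly Lipschitz in $t$ by (\ref{A}).

For each $T$ we reparametrize $\s$ so that $\ep(t_0,\s)$ is constant. We also
arrange $\xi_\pm(t_0,0)\in[0,m_\pm]$ and $x(t_0,0)=0$. Then $\log\ep$ is
locally uniformly bounded and the labels are locally uniformly Lipschitz.
Hence $u_\pm$ and $\ep=\ep(t_0)\exp\int_{t_0}^t\theta\,d\tau$ are
equicontinuous in $(t,\s)$. The Arzel\`a--Ascoli theorem gives a subsequence
along which $\ep$, $u_\pm$ and $A_\pm$ converge locally uniformly.
Eqs.\ (\ref{cons}), (\ref{hyp}) and (\ref{scat}) pass to the limit, and
(\ref{shape}) follows as before.

\section{The string in a Friedmann model}

Now all $a_i$ equal $a(t)$, we assume $\dot a>0$, and $H=\dot a/a$ is a scalar.

\subsection{The sharp condition on the expansion}

In this case an additional cancellation allows us to replace slowness by a
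necessary and sufficient condition.

\begin{theorem}
Let $\dot a$ be monotone, or let $\int^\infty|\ddot a|\,dt<\infty$. If
$\dot a\to0$, the mass of every string with $M(t_0)>0$ tends to a finite
positive limit. Otherwise there are strings without cusps, initially as close
to a straight string as we please, for which $M\to\infty$.
\end{theorem}

\noindent{\it Proof.} Write $Q=HQ_1$ with $Q_1=\int f_+\cdot f_-'$, so that
$|Q_1|\le M^2$. We insert $r_\pm'$ from (\ref{fdot}) into $\dot Q_1$ and use
$\int f_\pm\cdot f_\pm'=0$. This gives exactly
$$
\dot I=-(EH)\dot{}\;Q_1
-EH\int\ep(\theta-\ol\theta)\,(\ol u_+\cdot f_--\ol u_-\cdot f_+).
$$
Put $p=|P|/a$. Since $\theta=H(1-2V^2)$, we have
$(EH)\dot{}=E\ddot a/a-2H^2E\,\ol{V^2}$, and $E\,\ol{V^2}\le M+p$ by
(\ref{vel}). From $\int\ep|V-\ol V|^2\le M^2/E$ and $|\ol V|=p/E$ we get
$$
\int\ep\,\big|V^2-|\ol V|^2\big|\le\frac{M(M+2p)}E,\qquad
\int\ep|\theta-\ol\theta|\le\frac{4HM(M+2p)}E .
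$$
With (\ref{f}) it follows that
\be\label{Isharp}
|\dot I|\le\big(E|\ddot a|/a+18H^2(M+p)\big)M^2 .
\ee

Suppose $\dot a\to0$. Then $\omega(t)=\int_t^\infty|\ddot a|\,d\tau$ is finite,
tends to zero, and bounds $\dot a$ on $[t,\infty)$. The ratio $E/a$ does not
increase. Call its initial value $\beta$, so that $EH\le\beta\omega$. On an
interval $[t_1,T]$ on which $M\le2M(t_1)$, we have $M+p\le3\beta a(t_1)$. Also
$\int_{t_1}^\infty H^2dt\le\omega(t_1)/a(t_1)$. So the integral of the bracket
in (\ref{Isharp}) over $[t_1,T]$ is at most $55\beta\omega(t_1)$. Together with
$|I-M^2|\le EHM^2$ this gives $M/M(t_1)=1+O(\omega(t_1))$ on the interval,
uniformly in $T$. For large $t_1$ the assumption $M\le2M(t_1)$ therefore never
fails, and $\log M$ converges.

Otherwise $\dot a\ge2\lambda$ for some $\lambda>0$ and all $t\ge t_0$. Take
the helix
$$
x=(\ell\s,\ r(t)\cos2\pi\s,\ r(t)\sin2\pi\s),\qquad k=2\pi/\ell\le\lambda .
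$$
In conformal time, $d\eta=dt/a$, the equation of motion reduces to
$$
r_{\eta\eta}=-(1-r_\eta^2)\left(2\dot a\,r_\eta+\frac{k^2r}{1+k^2r^2}\right).
$$
Start at $\eta=0$ with $r_\eta=0$ and any $r=r_0\in(0,1/(2\lambda)]$. The
solution stays in the region $-\lambda r\le r_\eta\le0$. Indeed,
$r_{\eta\eta}<0$ on the upper boundary, while on the lower boundary
$$
(r_\eta+\lambda r)_\eta\ge\tfrac34(4\lambda^2-k^2)\,r-\lambda^2r>0 .
$$
Hence $|V|\le1/2$ and $r\ge r_0e^{-\lambda\eta}\ge r_0\sqrt{a(t_0)/a}$.
Since $P=0$, (\ref{mass}) gives $M\ge2\pi ar\to\infty$.

\bigskip

Thus among the power laws $a=t^n$, $n>0$, the conclusion of Theorem 1 holds
precisely for $n<1$. It fails in de Sitter space.

\subsection{The open string}

Let $w=\ell e$ with $\ell>0$ and $|e|=1$, and let $\perp$ denote the part
orthogonal to $e$. The transverse position $x_\perp$ is periodic, and we call
$c=\ol{x_\perp}$ the centre. We have
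\be\label{width}
a(x_\perp-c)=\tfrac12(f_++f_-)_\perp,\qquad a|x_\perp-c|\le M,
\ee
because both sides of the equation have the same $\s$-derivative and mean
zero. Further, $\dot c=P_\perp/(a^2E)+\ol{(\theta-\ol\theta)(x_\perp-c)}$.
With (\ref{mass}) and (\ref{theta}) we obtain
\be\label{centre}
\left|\dot c-\frac{P_\perp}{a\sqrt{\ell^2a^4+M^2a^2+|P|^2}}\right|
\le\frac{4HM^2}{aE}.
\ee
For $M=0$ and $\ell=1$ this is the quadrature (10) of SS.

\begin{corollary}
Let $a=t^n$ with $0<n<1$. Every periodic string with $w\ne0$ has the following
properties.

(i) It comes to rest in the sense that $\ol{V^2}=O(a^{-2})$.

(ii) $x_\perp$ converges uniformly to a constant $c_\infty$ if and only if
$n>1/3$ or $P_\perp=0$.

(iii) In that case the physical distance $a|x_\perp-c_\infty|$ stays bounded
if and only if $n\ge1/2$ or $P_\perp=0$.

(iv) If $M>0$, then $a(x_\perp-c)=F_+(\xi_+)+F_-(\xi_-)+o(1)$ with periodic
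functions $F_\pm$. The function $F_\pm$ is non-constant exactly if $m_\pm>0$,
which holds for at least one sign.
\end{corollary}

\noindent{\it Proof.} As $M$ is bounded, $E/(a\ell)\to1$, and (i) follows from
(\ref{vel}). The right-hand side of (\ref{centre}) is $O(H/a^2)$, and its
integral over $[t,\infty)$ is $O(a^{-2})$. The main term is asymptotic to
$P_\perp t^{-3n}/\ell$. With (\ref{width}) this proves (ii), and for $n>1/3$
$$
a(c-c_\infty)=-\frac{P_\perp\,t^{1-2n}}{(3n-1)\ell}\,(1+o(1))+O(1/a).
$$
If $P_\perp=0$, only the last term is present, for every $n$. This proves (iii).

For (iv), let $m_\pm>0$; otherwise $f_\pm\to0$ and we take $F_\pm=0$. In
(\ref{Lam}) we have $HU_\mp/E_*=\dot\chi\,e+O(H/a^2)$, where
$\dot\chi=Ha\ell/E_*=H+O(H/a^2)$. So $\exp(\chi)/a$ has a positive limit. Put
$\Lambda_\pm=\exp(\chi K(e))\,\hat\Lambda_\pm$. The generator of
$\hat\Lambda_\pm$ is $O(H/a)$, hence $\hat\Lambda_\pm$ converges. By
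(\ref{scat}),
$$
A_\pm=\exp(\chi K(e))\big(\hat A_\pm(\xi_\pm)+o(1)\big),\qquad
\hat A_\pm=\hat\Lambda_\pm(\infty)(1,g_\pm).
$$
Therefore the transverse part of $\pa f_\pm/\pa\xi_\pm$ tends uniformly to the
transverse part of $\hat A_\pm$. The weight $A^0_\pm/E$ in the condition
$\ol f_\pm=0$ also converges uniformly. So $f_{\pm\perp}/2$ converges to a
function $F_\pm(\xi_\pm)$.

If $F_\pm$ were constant, the continuous null vector $\hat A_\pm$ would be
everywhere parallel to $(1,e)$ or everywhere parallel to $(1,-e)$. Its
integral would be null, whereas it is the timelike vector
$\hat\Lambda_\pm(\infty)(m_\pm,0)$.

\bigskip

\noindent{\it 1. Example.} Suppose $u_\pm\cdot e>0$ initially for both signs.
This includes every periodic graph released from rest, however steep. Let
$\mu(t)$ be the minimum of $u_\pm\cdot e$ over $\s$ and both signs. At a point
where it is attained, (\ref{char}) gives
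$\dot u_\pm\cdot e\ge H\mu(1-u_+\cdot u_-)\ge0$ while $\mu>0$. So $\mu$ does not
decrease, and no cusp ever forms. For this open set of large data our results
describe smooth embedded extremal surfaces.

\bigskip

\noindent{\it 2. Example.} To model an oscillating scalar field, SS considered
$a=t^{2/3}(1+t^{-2}\cos\nu t)$, with $t_0$ large. Here $\rho=O(t^{2/3})$ and
$\kappa=O(t^{-2})$, so the background is slow. By Theorem 1, no closed or
periodic string is excited without bound, whatever frequencies it contains.

\subsection{The closed string}

Let $w=0$ and $a=t^n$ with $0<n<1$. Then $U_\pm=\pm P/a$, so Corollary 1
applies: {\it every} loop with $M>0$ approaches a Minkowski loop. Since $E$ is
bounded, Theorem 1 gives $M=M_\infty+O(1/t)$. By Theorem 3, every smooth
Minkowski loop is reached, for any $P$.

Eqs.\ (\ref{width}) and (\ref{centre}) hold with $\ell=0$ and without the
index $\perp$. The error in (\ref{centre}) is $O(H/a)$, which is integrable,
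and the main term is asymptotic to $Pt^{-2n}/M_\infty$. So the comoving
position of the loop converges if and only if $n>1/2$ or $P=0$, as for a
massive particle.

\bigskip

\noindent{\it 3. Example.} For the circle $x=r(t)(\cos2\pi\s,\sin2\pi\s,0)$
define $\phi$ by $2\pi ar=E\cos\phi$ and $a\dot r=-\sin\phi$. Eq.\ (\ref{char})
gives $\dot\phi=2\pi/E+O(H)$, and $E=M$. Therefore every solution of eq.\ (17)
of SS with $0<n<1$, continued through $r=0$, satisfies
$$
a\,r=\frac{M_\infty}{2\pi}\cos\phi+O(1/t),\qquad
\dot\phi=\frac{2\pi}{M_\infty}+O(1/t).
$$

\section{The string in a Kasner background}

Let $a_i=t^{p_i}$ with $\sum p_i=\sum p_i^2=1$, and exclude the flat case. We
order the exponents as $p_1<0<p_2\le p_3<1$. Then $|p_1|<p_2$, because
$p_1+p_2=1-p_3$. The background is slow, with $\delta=O(t^{p_3-1})$.

\begin{corollary}
Every string with $M>0$ belongs to exactly one of three classes.

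(a) If $(w_2,w_3)\ne(0,0)$, it comes to rest: $\ol{V^2}\to0$.

(b) If $w_2=w_3=0$ and $P_1\ne0$, it approaches the velocity of light along
the contracting axis: $\ol V\to({\rm sign}\,P_1,0,0)$ and
$E\sim|P_1|\,t^{|p_1|}$.

(c) If $w_2=w_3=P_1=0$, each period curls up into a Minkowski loop (\ref{KT})
of mass $M_\infty>0$, and the time average of $\ol{V^2}$ tends to $1/2$.
\end{corollary}

\noindent{\it Proof.} By Theorem 1, $M$ is bounded. In case (a), $|Sw|$ grows
at least like $t^{p_2}$, while $|S^{-1}P|=O(t^{|p_1|})$. Now use (\ref{mass})
and (\ref{vel}). In case (b), the term $P_1^2t^{2|p_1|}$ dominates
(\ref{mass}), and $\ol V=S^{-1}P/E$. In case (c), $U_\pm=O(t^{p_1})$ and
$h=p_3/t$, so Corollary 1 applies.

\bigskip

Interpretation: for a straight string along the contracting axis, (\ref{N})
forces $P_1=0$, and $V=O(t^{-p_1-p_2})\to0$. So this solution of SS comes to
rest. But every periodic perturbation which bends it, however slightly, leads
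to class (b) or (c). The solution is unstable, and the straight strings are
the only ones with $w$ along this axis which come to rest.

\section{Discussion}

In a slow background a string has a final state consisting of $w$, $P$ and two
closed curves. Cosmic expansion does not remove the oscillations: their mass
keeps a positive limit. They become unimportant for the velocity only when
another term in (\ref{mass}) outgrows them.

For Friedmann models with $a=t^n$, $0<n<1$, this confirms the thresholds $1/3$
and $1/2$ of SS for periodic strings of any shape. Likewise, the absence of
resonance with the oscillating scale factor of the second example extends to
all closed and periodic strings. The conclusion that anisotropy matters little
does not extend. By Corollary 3 it decides whether a bent string stops, runs
away, or curls up. We have not treated plane gravitational waves, where the
light-cone gauge already makes the string equations linear, see HOROWITZ and
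STEIF (1990).

Some limits should be noted. We have ignored back reaction, radiation and
reconnection, and infinite strings without periodicity are not covered.
Theorem 3 gives a solution of class $C^1$, and we do not claim that it is
unique. In (\ref{shape}) the forms of the two waves are determined, but we
have not determined their phases up to $o(1)$.

\section*{References}

\begingroup
\parindent=0pt

ARNOLD, V. I.: 1989, Mathematical Methods of Classical Mechanics, 2nd ed.,
Springer, New York.

AVELINO, P. P., MARTINS, C. J. A. P.: 2003, arXiv:astro-ph/0306294.

BENNETT, D. P., BOUCHET, F. R.: 1990, Phys. Rev. D {\bf 41}, 2408.

COPELAND, E. J., KIBBLE, T. W. B.: 2009, arXiv:0909.1960.

HE, C.-L., KONG, D.-X.: 2010, arXiv:1007.4232.

HOROWITZ, G. T., STEIF, A. R.: 1990, Phys. Rev. D {\bf 42}, 1950.

ISHIHARA, H., KOZAKI, H.: 2005, arXiv:gr-qc/0506018.

KIBBLE, T. W. B., TUROK, N.: 1982, Phys. Lett. B {\bf 116}, 141.

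KOZAKI, H., KOIKE, T., MORISAWA, Y., ISHIHARA, H.: 2023, arXiv:2303.17969.

KUNZE, K. E.: 2011, arXiv:1106.4434.

LAU, H. S. C., CONLON, J.: 2025, arXiv:2512.05170.

MAJDA, A.: 1984, Compressible Fluid Flow and Systems of Conservation Laws in
Several Space Variables, Springer, New York.

MARTINS, C. J. A. P., SHELLARD, E. P. S.: 1996, arXiv:hep-ph/9602271.

MORISAWA, Y., HASEGAWA, S., KOIKE, T., ISHIHARA, H.: 2017, arXiv:1709.07659.

M\"ULLER, O.: 2007, Ann. Global Anal. Geom. {\bf 32}, 67; arXiv:math/0210352.

SCHMIDT, H.-J., SEMMELMANN, U.: 1989, Astron. Nachr. {\bf 310}, 103;
arXiv:gr-qc/0106089.

TSEYTLIN, A. A., VAFA, C.: 1992, Nucl. Phys. B {\bf 372}, 443.

TUROK, N., BHATTACHARJEE, P.: 1984, Phys. Rev. D {\bf 29}, 1557.

VILENKIN, A.: 1981, Phys. Rev. D {\bf 24}, 2082.

WANG, J., WEI, C.: 2021, arXiv:2108.13644.

\endgroup

\end{document}
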